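\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts,cite,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Periodic junctions with infinitely many spectral gaps]
{Infinitely many spectral gaps in periodic thin graph-like junctions with smooth boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem $-\Delta u=\lambda\rho u$ with the Neumann or the Dirichlet condition is studied in an unbounded plane graph-like junction. The nodes may carry concentrated masses, and they contain half-ellipses with narrow windows on the major axis.

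We prove that such nodes confine the high-frequency spectrum to a set of arbitrarily small density. In particular, there are a periodic waveguide and a doubly periodic perforated plane, both with $C^\infty$ boundary, whose Laplacians have infinitely many spectral gaps. Hence the Bethe--Sommerfeld property fails for smooth periodic plane domains.

The density estimate does not depend on the thickness of the junction or on the masses. Periodicity can be replaced by the assumption that there are finitely many types of cells.
\end{abstract}

\keywords{thin graph-like junction, periodic waveguide, spectral gaps, Bethe--Sommerfeld conjecture, concentrated mass, Penrose mushroom}
\subjclass[2020]{35P20, 35J05, 35B25, 47A10, 81Q37}

\maketitle
\tableofcontents

\section{Introduction}\label{Sect1}

Thin graph-like junctions model networks of acoustic, electromagnetic and quantum waveguides. Their spectra are usually described through operators on the underlying graph (see \cite{EP,Grieser,Post} and, for periodic structures with resonant nodes, \cite{CW}). Mel'nyk \cite{Mel}, following Post \cite{Post}, asked how a node of diameter $\mathcal O(\varepsilon)$ shows itself in the spectrum, and whether the graph describes the junction correctly. His answer concerns each fixed eigenvalue as $\varepsilon\to0$. The shape of the node enters only the correction terms, and a concentrated mass of density $\varepsilon^{-\alpha}$ reaches the limit problem when $\alpha=1$.

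A real junction has a fixed thickness, and asymptotics of this kind cover only a bounded part of its spectrum. Two questions about the rest of the spectrum arise.
\begin{itemize}
\item Can the nodes govern the spectrum at arbitrarily high frequencies?
\item Must a periodic junction with smooth boundary have only finitely many spectral gaps, as the Bethe--Sommerfeld heuristics predicts?
\end{itemize}

We show that in the plane the answer to the first question is yes and the answer to the second is no (see Remark~\ref{answers}). For a suitable shape of the nodes there are infinitely many gaps, and they fill as large a proportion of the high-frequency range as we wish.

\subsection{Statement of the problem}
Introduce elliptic coordinates by $x_1+ix_2=\cosh(\mu+i\nu)$. The set
$$
D=\{0<\mu<1,\ \ 0<\nu<\pi\}
$$
is the upper half of an ellipse with foci $(\pm1,0)$. Fix $w\in(0,\frac1{64}]$ and mark two \emph{windows} on the major axis:
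$$
A=\{\mu=0,\ |\nu-\tfrac\pi2|<w\},\qquad B=\{\nu\in\{0,\pi\},\ 1-w<\mu<1\}.
$$
The window $A$ lies between the foci. The window $B$ consists of two segments adjacent to the vertices of the ellipse (see Fig.~\ref{fig}).

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.8]
\draw[thick] (-5,-1.6) -- (-1.2,-1.6) .. controls (-0.3,-1.6) and (0.1,0) .. (-0.5,0) -- (-2.2,0)
 .. controls (-2.65,0) and (-2.3,-0.7) .. (-2.7,-0.7) .. controls (-3,-0.7) and (-3,-0.3) .. (-3,0)
 arc (180:0:3 and 2.28) .. controls (3,-1.2) and (3.2,-1.6) .. (4,-1.6) -- (5,-1.6);
\draw[thick] (-5,-2.3) -- (-1,-2.3) .. controls (0.6,-2.3) and (-0.1,0) .. (0.5,0) -- (2.2,0)
 .. controls (2.9,0) and (2,-2.3) .. (4,-2.3) -- (5,-2.3);
\draw[dashed] (-0.5,0)--(0.5,0) (2.2,0)--(3,0) (-3,0)--(-2.2,0);
\fill (1.94,0) circle (2pt) (-1.94,0) circle (2pt);
\node at (0,1.4) {$D$}; \node at (0,0.3) {$A$};
\node at (2.55,0.3) {$B$}; \node at (-2.55,0.3) {$B$};
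\end{tikzpicture}
\end{center}
\caption{A valve inserted into a strip (not to scale). The dots are the foci.}\label{fig}
\end{figure}

Let $\Omega\subset\mathbb R^2$ be open, and let $S_e$ be a similarity with ratio $r_e$. We call $D_e=S_e(D)$ a \emph{valve} of $\Omega$ if $D_e\subset\Omega$ and $\partial D_e\cap\Omega=A_e\cup B_e$, where $A_e=S_e(A)$ and $B_e=S_e(B)$.

\begin{definition}\label{def}
The set $\Omega$ with a measurable density $\rho$ is a \emph{junction with valves} if the following conditions hold.
\begin{enumerate}
\item $\Omega$ is the disjoint union of a nonempty family of valves $D_e$ with disjoint closures, of their windows, and of open sets $Q_v$ (the \emph{cells}, which need not be connected).
\item Two different cells $v^+(e)$ and $v^-(e)$ are assigned to each valve so that every \emph{extended cell}
$$
\Omega_v=Q_v\cup\bigcup_{v^+(e)=v}(D_e\cup A_e)\cup\bigcup_{v^-(e)=v}(D_e\cup B_e)
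$$
is a bounded Lipschitz domain containing finitely many valves.
\item On each $\Omega_v$ the density lies between two positive constants, and on each valve $D_e$ it equals a constant $\rho_e$.
\item The extended cells fall into finitely many \emph{types}. Two extended cells of one type differ by a rigid motion that preserves the density and the parametrized valves.
\end{enumerate}
We take one extended cell of each type and denote by $P$ the sum of their numbers of valves.
\end{definition}

In such a junction we consider the spectral problem
\begin{equation}\label{problem}
-\Delta u=\lambda\rho u\quad\text{in }\Omega,\qquad
\partial_{\mathbf n}u=0\ \text{ on }\partial\Omega\quad\text{or}\quad u=0\ \text{ on }\partial\Omega .
\end{equation}
The boundary condition is chosen once, and all auxiliary operators carry the same condition. Let $H$ be the self-adjoint operator in $L^2(\Omega,\rho\,dx)$ generated by the form $\int|\nabla u|^2dx$ on $H^1(\Omega)$ or on $H^1_0(\Omega)$, respectively. The operators $H_v$ in $L^2(\Omega_v,\rho\,dx)$ and $H_D$ in $L^2(D)$ are defined in the same way. They have compact resolvents.

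A \emph{gap} is a bounded component of $\mathbb R\setminus\sigma(H)$. Our \textbf{aim} is to estimate the Lebesgue measure of $\sigma(H)$ at high frequencies and to count the gaps.

\subsection{Comments on the problem}
Bethe and Sommerfeld conjectured that a periodic Schr\"odinger operator in more than one dimension has finitely many gaps. This was proved in the plane by Popov and Skriganov \cite{PS} and by Dahlberg and Trubowitz \cite{DT}. Parnovski \cite{Par} proved it for smooth potentials in all dimensions, and Parnovski and Sobolev \cite{ParSob} treated stronger lower-order perturbations. For a straight strip, finiteness is known when the period is small compared with the width (see Borisov \cite{Bor}). These proofs perturb an operator with constant coefficients, and they do not apply to a periodic boundary of general shape. The subject is surveyed in \cite{Kuch}.

In the opposite direction, thin connections can open any prescribed \emph{finite} number of gaps. This was shown for periodic manifolds by Post \cite{Post03}, for waveguides by Nazarov \cite{Naz}, and for perforated spaces by Khrabustovskyi \cite{Khr}; see also Schoen and Tran \cite{ST}. In these constructions the geometry degenerates as the number of gaps grows. Infinitely many gaps are common for periodic quantum graphs \cite{ET}. They also occur in non-periodic waveguides whose connections shrink at infinity \cite{NT}. We know of no earlier periodic domain with smooth boundary whose Laplacian has infinitely many gaps.

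Our main estimate (Theorem~\ref{main}) is
\begin{equation}\label{preview}
\mes\big(\sigma(H)\cap[\Lambda,4\Lambda]\big)\le C_0\,P\,w^{1/4}\,\Lambda
\qquad\text{for all large }\Lambda,
\end{equation}
with an absolute constant $C_0$. The number $w$ is fixed here. The estimate concerns wavelengths much shorter than the windows, so that many modes propagate through each of them.

The shape of the valve is not new. It comes from the unilluminable room of L.~and R.~Penrose \cite{Pen} (see Rauch \cite{Rauch}) and from Livshits' example in scattering theory (see \cite{Melrose}). Fulling and Kuchment \cite{FK} used it in inverse spectral theory. The underlying fact is that a billiard trajectory in an ellipse which crosses the major axis between the foci never crosses it outside them.

This fact alone does not give \eqref{preview}. Rays grazing the major axis pass both windows, and waves can leak along them. The leak has to be bounded uniformly in the frequency. Even a logarithmic loss would make the estimate useless, since the mean distance between the eigenvalues of a plane cell is of order one. We therefore split every function in the valve into two parts, one for each window. The splitting commutes with the Laplacian up to an operator whose \emph{trace norm} is $\mathcal O(w^{1/4}\Lambda)$.

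Section~\ref{Sect2} collects standard tools. The splitting is constructed in Section~\ref{Sect3} and applied to the whole junction in Section~\ref{Sect4}. Smooth periodic junctions are treated in Section~\ref{Sect5}.

\section{Auxiliary inequalities and statements}\label{Sect2}

We write $\|\cdot\|_1$ for the trace norm and $y\otimes\varphi$ for the operator $u\mapsto\langle u,\varphi\rangle y$. In Sections~\ref{Sect2} and~\ref{Sect3} the letters $C$ and $c$ denote absolute positive constants. Constants $C_E$ may depend on everything except the functions being estimated.

The first lemma follows from the Paley--Wiener theorem and the unit propagation speed of $\cos(\tau\sqrt{H_D})$. Its use goes back to Cheeger, Gromov and Taylor \cite{CGT}; for operators defined by forms see \cite{Sik}.

\begin{lemma}\label{speed}
Let $\Phi$ be an even entire function of exponential type at most $\ell$ which is integrable on $\mathbb R$. Then for every $u\in L^2(D)$ the function $\Phi(\sqrt{H_D})u$ is supported in the closed $\ell$-neighbourhood of $\supp u$.
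\end{lemma}

\begin{lemma}\label{domination}
Let $T_E=\int c_E(\omega)\,G_\omega\,d\omega$ be a family of operators, where the integral is taken over a measure space, $|c_E|\le1$, and $M=\int\|G_\omega\|_1\,d\omega<\infty$. Then there is an operator $W\ge0$, independent of $E$, such that $\tr W\le2M$ and
\begin{equation}\label{dom}
|\langle T_Eu,g\rangle|\le\|W^{1/2}u\|\,\|W^{1/2}g\|\qquad\text{for all }u,\ g,\ E.
\end{equation}
\end{lemma}

\begin{proof}
The polar decomposition gives $|\langle Gu,g\rangle|\le\langle|G|u,u\rangle^{1/2}\langle|G^*|g,g\rangle^{1/2}$. Put $W=\int(|G_\omega|+|G_\omega^*|)\,d\omega$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{intervals}
Let $G$ be a self-adjoint operator that is bounded below and has compact resolvent, and let $W\ge0$ be of trace class. Put
$$
\mathcal I_j=\big[\lambda_j(G-5W),\ \lambda_j(G+5W)\big],\qquad j\in\mathbb N .
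$$
Then $\sum_j|\mathcal I_j|\le10\tr W$. If $E\notin\bigcup_j\mathcal I_j$, then $E\notin\sigma(G)$ and
\begin{equation}\label{BS}
\|W^{1/2}(G-E)^{-1}W^{1/2}\|\le\tfrac15 .
\end{equation}
\end{lemma}

\begin{proof}
Use the first $n$ eigenvectors of $G-5W$ as trial vectors in Ky Fan's principle for $G+5W$. This gives $\sum_{j\le n}|\mathcal I_j|\le10\tr W$.

By monotonicity, $\sigma(G+sW)\subset\bigcup_j\mathcal I_j$ for $|s|\le5$. If \eqref{BS} fails, the compact self-adjoint operator in it has an eigenvalue $\beta$ with $|\beta|>\frac15$. By the Birman--Schwinger principle $E$ is then an eigenvalue of $G-\beta^{-1}W$, which is a contradiction.
\end{proof}

Fix a smooth function $\chi=\chi(\nu)$ with $0\le\chi\le1$ that equals $1$ on $[\frac\pi3,\frac{2\pi}3]$ and vanishes outside $[\frac\pi6,\frac{5\pi}6]$. It is constant near the foci, so it is smooth on $\overline D$. Its normal derivative on $\partial D$ vanishes. It equals $1$ near $A$ and $0$ near $B$. Choose an absolute constant $\ell>0$ such that $\chi$ is constant in the $2\ell$-neighbourhood of each window for all $w\le\frac1{64}$.

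Let $\chi_v$ be the function on $\Omega$ that equals $\chi\circ S_e^{-1}$ on the valves with $v^+(e)=v$, equals $1-\chi\circ S_e^{-1}$ on the valves with $v^-(e)=v$, equals $1$ on the rest of $\Omega_v$, and vanishes elsewhere. Put
$$
\mathcal D_0=\{g\in\dom H_D:\ g=0\text{ near }\overline A\cup\overline B\}.
$$

\begin{lemma}\label{local}
{\rm(i)} If $g\in\mathcal D_0$, then the extension of $g\circ S_e^{-1}$ by zero belongs to $\dom H$ and to $\dom H_{v^\pm(e)}$.

{\rm(ii)} If $u\in\dom H$, then $\chi_vu\in\dom H_v$.
\end{lemma}

\begin{proof}
(i) The extension lies in the form domains, because $\partial D_e\cap\Omega=A_e\cup B_e$. Multiply a test function from any of these form domains by a cut-off function that vanishes near the windows and equals $1$ near the support of $g\circ S_e^{-1}$. The restriction of the product to $D_e$ is an admissible test function for the operator in the valve, and the claim follows.

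(ii) The function $\chi_vu$ lies in the form domain of $H_v$. If $g$ lies there too, then $\chi_vg$, extended by zero, lies in the form domain of $H$. Moreover,
$$
\int\nabla(\chi_vu)\cdot\nabla\bar g=\int\nabla u\cdot\nabla(\chi_v\bar g)-\int\big(2\nabla\chi_v\cdot\nabla u+u\Delta\chi_v\big)\bar g .
$$
No boundary term appears, since $\nabla\chi_v$ is supported in the closed valves and is tangent to their boundaries. The right-hand side is bounded by a constant times $\|g\|$.
\end{proof}

\section{Splitting of vibrations in the valve}\label{Sect3}

In this section $K\ge1/w$ is fixed, and the spectral parameter is $E=k^2$ with $K\le k\le2K$.

\subsection{Inner and outer eigenfunctions}
In elliptic coordinates $D$ is a rectangle, and
$$
dx=J\,d\mu\,d\nu,\qquad \Delta=J^{-1}(\partial_\mu^2+\partial_\nu^2),\qquad J=\sinh^2\mu+\sin^2\nu .
$$
The eigenspace of $H_D$ for an eigenvalue $\lambda$ is the kernel of the sum of the Sturm--Liouville operators $-\partial_\mu^2-\lambda\sinh^2\mu$ and $-\partial_\nu^2-\lambda\sin^2\nu$. It is therefore spanned by products of their eigenfunctions with opposite eigenvalues. Two different products of this kind are orthogonal in each factor, and hence in $L^2(D)$.

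Thus $L^2(D)$ has an orthonormal basis of real eigenfunctions $\varphi_n=X_n(\mu)Y_n(\nu)$ with eigenvalues $k_n^2$, where
\begin{equation}\label{mathieu}
X_n''=(-p_n-k_n^2\sinh^2\mu)X_n,\qquad Y_n''=(p_n-k_n^2\sin^2\nu)Y_n .
\end{equation}
Both factors satisfy the chosen boundary condition at both endpoints. The lower bounds of the two Sturm--Liouville operators give $|p_n|\le2k_n^2$.

We call $\varphi_n$ \emph{inner} if $p_n>0$ and \emph{outer} if $p_n\le0$. Let $\Pi$ be the orthogonal projection onto the span of the inner eigenfunctions. It commutes with $H_D$. The next lemma says that outer eigenfunctions are small near $A$ and inner ones are small near $B$.

The three components of $A\cup B$ are treated together. Near them we use the coordinates
$$
(t,s)=(\mu,\nu),\qquad (t,s)=(\nu,\mu),\qquad (t,s)=(\pi-\nu,\mu),
$$
so that the window lies on $\{t=0\}$. For $A$, put $I=[\frac\pi2-2w,\frac\pi2+2w]$ and let $\mathcal N$ be the set of outer indices with $k_n\le3K$. For a component of $B$, put $I=[1-2w,1]$ and let $\mathcal N$ be the set of inner indices with $k_n\le3K$. In all cases $J\ge c$ when $s$ is within distance $\frac14$ of $I$.

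\begin{lemma}\label{pointwise}
For $0\le t\le\frac18K^{-1/2}$, $s\in I$ and $i,j\in\{0,1,2\}$,
\begin{equation}\label{pw}
\sum_{n\in\mathcal N}|\partial_t^i\partial_s^j\varphi_n(t,s)|^2\le CK^{\frac32+i+2j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n\in\mathcal N$ and write $\varphi_n=V(t)U(s)$. By \eqref{mathieu},
$$
V''=\big(|p_n|-k_n^2a(t)\big)V,\qquad 0\le a(t)\le2t^2\quad(t\le1),\qquad |U''|\le36K^2|U| .
$$

{\bf 1.} Put $\tau=K^{1/2}t$ and $\beta=|p_n|/K$. On $0\le\tau\le\frac12$ we have
$$
V_{\tau\tau}=(\beta-b(\tau))V,\qquad 0\le b(\tau)\le18\tau^2\le5 .
$$
Normalize the initial data $(V,V_\tau)$ at $\tau=0$ to be $(1,0)$ or $(0,1)$, according to the boundary condition. Let $V^{(\gamma)}$ solve $V_{\tau\tau}=\gamma V$ with the same data. Since $\sqrt5/2<\pi/2$, Sturm's comparison theorem gives
$$
0<V^{(\beta-5)}\le V\le V^{(\beta)}\qquad\text{on }(0,\tfrac12].
$$
Consequently
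$$
\int_0^{1/2}V\,d\tau\ge c\,(1+\beta)^{-1/2}e^{\sqrt\beta/4},\qquad
|\partial_\tau^iV|\le C(1+\beta)e^{\sqrt\beta/8}\quad\text{on }[0,\tfrac18],\ \ i\le2 .
$$
The ratio of the second bound to the first is bounded uniformly in $\beta\ge0$. Returning to $t$ and dropping the normalization, we obtain
\begin{equation}\label{V}
|V^{(i)}(t)|\le CK^{\frac{i+1}2}\Big|\int_0^{\frac12K^{-1/2}}V(t')\,dt'\Big|,\qquad 0\le t\le\tfrac18K^{-1/2},
\end{equation}
where now $V^{(i)}$ denotes the $i$-th derivative.

{\bf 2.} Fix $s\in I$ and put $M=|U(s)|+K^{-1}|U'(s)|$. For $0<\delta\le\frac1{12}$ and $0\le r\le2\delta/K$, Gronwall's inequality gives
$$
U(s-r)=U(s)-rU'(s)+\mathcal O(\delta^2M).
$$
Let $m_1$ and $m_2$ be the mean values of $U$ over $I_1=[s-\delta/K,s]$ and $I_2=[s-2\delta/K,s-\delta/K]$. Then $\delta M\le C(|m_1|+|m_2|)+C\delta^2M$. We fix a sufficiently small absolute $\delta$ and get
\begin{equation}\label{U}
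|U^{(j)}(s)|\le CK^{j+1}\sum_{l=1}^2\Big|\int_{I_l}U(s')\,ds'\Big|,\qquad j\le2 .
\end{equation}

{\bf 3.} Let $R_l=[0,\frac12K^{-1/2}]\times I_l$. These rectangles do not depend on $n$. By \eqref{V} and \eqref{U},
$$
|\partial_t^i\partial_s^j\varphi_n(t,s)|\le CK^{\frac32+\frac i2+j}\sum_{l=1}^2\big|\langle\varphi_n,J^{-1}\mathbf 1_{R_l}\rangle_{L^2(D)}\big| .
$$
Since $\|J^{-1}\mathbf 1_{R_l}\|^2\le CK^{-3/2}$, Bessel's inequality yields \eqref{pw}.
\end{proof}

\subsection{Boundary layers at the windows}
Put
$$
\eta=(w/K)^{1/2}\le\tfrac18K^{-1/2}.
$$
For each component of $A\cup B$ take a smooth cut-off function $\zeta=\theta(t/\eta)\vartheta(s)$ with values in $[0,1]$. Here $\theta$ is a fixed function that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. The function $\vartheta$ is supported in $I$, equals $1$ within distance $w/2$ of the window, and satisfies $|\vartheta^{(j)}|\le Cw^{-j}$ for $j\le3$.

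Let $\zeta_A$ be the cut-off function of $A$, and let $\zeta_B$ be the sum of the two cut-off functions of $B$. Both are smooth on $\overline D$ and have zero normal derivative. Hence multiplication by them, as by $\chi$, preserves $\dom H_D$. Define
$$
y_n=\begin{cases}\ \ \,\zeta_A\varphi_n&\text{if }\varphi_n\text{ is outer},\\-\zeta_B\varphi_n&\text{if }\varphi_n\text{ is inner},\end{cases}
\qquad z_n=(H_D-k_n^2)y_n,
$$
and
$$
\mathbf Y=\sum_{k_n\le3K}y_n\otimes\varphi_n,\qquad \mathbf Z=\sum_{k_n\le3K}z_n\otimes\varphi_n .
$$

\begin{lemma}\label{trace}
We have $\|\mathbf Y\|_1\le Cw^{5/4}K$ and $\|\mathbf Z\|_1\le Cw^{1/4}K^2$.
\end{lemma}

\begin{proof}
It is enough to estimate the contribution of one component of $A\cup B$. Put $R=[0,\eta]\times I$.

{\bf 1.} Let $g_n$, $n\in\mathcal N$, be smooth functions on $R$ that vanish for $t=\eta$ and at the left endpoint of $I$. We extend them by zero. Put $d_n=-\partial_t(1+K^{-1}\partial_s)g_n$. Integration in each variable gives
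$$
g_n=\iint_R e_{t',s'}\,d_n(t',s')\,dt'ds',\qquad
e_{t',s'}(t,s)=Ke^{-K(s-s')}\,\mathbf 1_{\{t<t',\ s>s'\}\cap R}\,.
$$
Here $\|e_{t',s'}\|^2_{L^2(D)}\le C\eta K$. Therefore $\sum_ng_n\otimes\varphi_n$ is an integral over $R$ of the rank-one operators $e_{t',s'}\otimes\sum_n\overline{d_n(t',s')}\,\varphi_n$. The area of $R$ is at most $4w\eta$, the $\varphi_n$ are orthonormal, and $\eta K=(wK)^{1/2}$. Hence
\begin{equation}\label{tn}
\Big\|\sum_{n\in\mathcal N}g_n\otimes\varphi_n\Big\|_1\le Cw\eta\,(wK)^{1/4}\,\sup_R\Big(\sum_{n\in\mathcal N}|d_n|^2\Big)^{1/2}.
\end{equation}

{\bf 2.} Since $K^{1/2}\le\eta^{-1}$, Lemma~\ref{pointwise} bounds the $\ell^2(\mathcal N)$-norm of $\partial_t^i\partial_s^j\varphi_n$ on $R$ by $CK^{3/4}\eta^{-i}K^j$. Also $|\partial_t^i\partial_s^j\zeta|\le C\eta^{-i}w^{-j}$ and $w^{-1}\le K$.

For $g_n=\zeta\varphi_n$ the supremum in \eqref{tn} is thus at most $C\eta^{-1}K^{3/4}$. This gives the bound for $\mathbf Y$.

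For $\mathbf Z$ we take
$$
g_n=(H_D-k_n^2)(\zeta\varphi_n)=-J^{-1}\big(\zeta_{tt}\varphi_n+2\zeta_t\partial_t\varphi_n+2\zeta_s\partial_s\varphi_n+\zeta_{ss}\varphi_n\big).
$$
Compared with $\zeta\varphi_n$, the four terms carry the additional factors $\eta^{-2}$, $\eta^{-2}$, $K/w$ and $w^{-2}$. None of these exceeds $K/w$. The supremum in \eqref{tn} is now at most $C\eta^{-1}K^{7/4}/w$, which gives the bound for $\mathbf Z$.
\end{proof}

\subsection{Construction of the splitting operator}
Fix an even function $h\ge0$ with $h(0)=1$ whose Fourier transform belongs to $C_0^\infty(-\ell,\ell)$. Put
$$
\psi_k(s)=\frac{h(s-k)+h(s+k)}{1+h(2k)},\qquad m_k(s)=\frac{1-\psi_k(s)}{s^2-k^2}.
$$
Since $\psi_k(\pm k)=1$, both functions satisfy the hypotheses of Lemma~\ref{speed}. We abbreviate
$$
L=H_D-E,\qquad\psi=\psi_k(\sqrt{H_D}),\qquad m=m_k(\sqrt{H_D}).
$$
The operators $\psi$ and $m$ map $L^2(D)$ boundedly into $\dom H_D$, and $Lm=1-\psi$.

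Define the bounded operators
\begin{equation}\label{F}
Y=\big(\zeta_A(1-\Pi)-\zeta_B\Pi\big)\psi,\qquad F=\chi(1-\psi)+\Pi\psi+Y,\qquad T=LY .
\end{equation}
At frequencies close to $k$ the operator $F$ keeps the inner eigenfunctions and removes the outer ones. At other frequencies it acts as multiplication by $\chi$. The term $Y$ corrects its values at the windows.

\medskip
{\bf 1. Behaviour at the windows.} We have
$$
F-\chi=\big[(1-\chi-\zeta_B)\Pi+(\zeta_A-\chi)(1-\Pi)\big]\psi .
$$
Both $1-\chi-\zeta_B$ and $\zeta_A-\chi$ vanish near $\overline A\cup\overline B$. Hence $F-\chi$ maps $L^2(D)$ into $\mathcal D_0$.

\medskip
{\bf 2. The commutator.} Let $u,f\in L^2(D)$ satisfy
\begin{equation}\label{weak}
\langle u,Lg\rangle=\langle f,g\rangle\qquad\text{for all }g\in\mathcal D_0 .
\end{equation}
Write $\mathcal C=[-\Delta,\chi]$ and take $g\in C_0^\infty(D)$.We use the identities $\chi Lg=L\chi g-\mathcal Cg$, $\ 1-\psi=Lm$ and $Y^*Lg=T^*g$, together with the fact that $\psi$ and $\Pi$ commute with $L$. They give
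$$
F^*Lg=L\big[(1-\psi)\chi g-m\,\mathcal Cg+\Pi\psi g\big]+T^*g=L\tilde g+(T^*-T)g,
$$
where
$$
\tilde g=(1-\psi)\chi g-m\,\mathcal Cg+\Pi\psi g+Yg=Fg+[\chi,\psi]g-m\,\mathcal Cg .
$$
The function $Fg$ lies in $\mathcal D_0$ by item 1. The other two terms lie in $\mathcal D_0$ by Lemma~\ref{speed}, because $\chi$ is constant within distance $2\ell$ of each window.

Moreover, $\|\tilde g\|\le C_E\|g\|$. For the last term this follows from $\langle m\,\mathcal Cg,g_1\rangle=-\langle g,\mathcal Cmg_1\rangle$ and the boundedness of $m:L^2(D)\to H^1(D)$. Now \eqref{weak} gives
$$
\langle Fu,Lg\rangle=\langle f,\tilde g\rangle+\langle(T-T^*)u,g\rangle .
$$
Therefore, in the sense of distributions in $D$,
\begin{equation}\label{comm}
(-\Delta-E)Fu=(T-T^*)u+r,\qquad\|r\|\le C_E\|f\| .
\end{equation}

\medskip
{\bf 3. The size of $T$.} By \eqref{F},
\begin{equation}\label{Tseries}
T=\sum_n\psi_k(k_n)\big(z_n+(k_n^2-k^2)y_n\big)\otimes\varphi_n .
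\end{equation}
With $h_1(s)=sh(s)$ we have
$$
(s^2-k^2)\psi_k(s)=\frac{(s+k)h_1(s-k)+(s-k)h_1(s+k)}{1+h(2k)} .
$$
The Fourier transforms of $h$ and $h_1$ are bounded and supported in $[-\ell,\ell]$. Hence
$$
\psi_k(s)=\int_{-\ell}^{\ell}a_0e^{i\tau s}d\tau,\qquad
(s^2-k^2)\psi_k(s)=\int_{-\ell}^{\ell}(sa_1+Ka_2)e^{i\tau s}d\tau,
$$
where the functions $a_j=a_j(k,\tau)$ satisfy $|a_j|\le C$. The part of \eqref{Tseries} with $k_n\le3K$ equals
$$
\int_{-\ell}^{\ell}\big(a_0\,\mathbf Z+a_1\,\mathbf Y\sqrt{H_D}+a_2\,K\mathbf Y\big)e^{i\tau\sqrt{H_D}}\,d\tau .
$$
The operators $\mathbf Z$, $\mathbf Y\sqrt{H_D}$ and $K\mathbf Y$ do not depend on $E$. By Lemma~\ref{trace} their trace norms are at most $Cw^{1/4}K^2$.

For $k_n>3K$ we have $k_n^2|\psi_k(k_n)|\le Ck_n^{-8}$, $\ \|y_n\|\le1$ and $\|z_n\|\le CK^2k_n$. So the rest of \eqref{Tseries} is a combination, with bounded coefficients, of the operators $k_n^{-8}z_n\otimes\varphi_n$ and $k_n^{-8}y_n\otimes\varphi_n$. These do not depend on $E$. By Weyl's law for $H_D$ the sum of their trace norms is at most $C\le Cw^{1/4}K^2$.

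Lemma~\ref{domination} therefore applies to $T=T_E$. We summarize the construction.

\begin{proposition}\label{splitting}
For each $K\ge1/w$ there is an operator $W\ge0$ in $L^2(D)$ with
$$
\tr W\le C_1w^{1/4}K^2,
$$
where $C_1$ is an absolute constant, that has the following property. For every $E\in[K^2,4K^2]$ there are bounded operators $F$ and $T$ such that
\begin{enumerate}
\item $F-\chi$ maps $L^2(D)$ into $\mathcal D_0$;
\item the relation \eqref{weak} implies \eqref{comm};
\item $|\langle Tu,g\rangle|\le\|W^{1/2}u\|\,\|W^{1/2}g\|$ for all $u,g\in L^2(D)$.
\end{enumerate}
\end{proposition}

\section{Justification of the spectral estimate}\label{Sect4}

Let $\Omega$ be a junction with valves. The numbers $\kappa_e=r_e^2\rho_e$ take finitely many values. Fix
\begin{equation}\label{Lambda0}
\Lambda\ge\Lambda_0:=\max_e\frac1{w^2\kappa_e}.
\end{equation}

The map $u\mapsto\kappa_e^{1/2}u\circ S_e$ is unitary from $L^2(D_e,\rho\,dx)$ onto $L^2(D)$. It transforms $-\rho^{-1}\Delta-E$ into $\kappa_e^{-1}(-\Delta-\kappa_eE)$. We apply Proposition~\ref{splitting} with $K^2=\kappa_e\Lambda$ and with the spectral parameter $\kappa_eE$, where $E\in[\Lambda,4\Lambda]$. Let $F_e$, $T_e$ and $W_e$ be the operators $F$, $\kappa_e^{-1}T$ and $\kappa_e^{-1}W$ transferred to $D_e$. Then $W_e$ does not depend on $E$, and
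$$
\tr W_e\le C_1w^{1/4}\Lambda .
$$

Let $W_v$ be the direct sum of the operators $W_e$ over the valves of $\Omega_v$, extended by zero to $Q_v$. Let $\Sigma$ be the union of the intervals of Lemma~\ref{intervals} for the pairs $(H_v,W_v)$. Extended cells of one type give the same intervals, so
\begin{equation}\label{Sigma}
\mes\Sigma\le10\,C_1P\,w^{1/4}\Lambda .
\end{equation}
We shall prove that
\begin{equation}\label{inclusion}
\sigma(H)\cap[\Lambda,4\Lambda]\subset\Sigma .
\end{equation}

Take $E\in[\Lambda,4\Lambda]\setminus\Sigma$. Put $\widehat H=\bigoplus_vH_v$ and $\widehat W=\bigoplus_vW_v$. These operators act in $\bigoplus_vL^2(\Omega_v,\rho\,dx)$, where every valve appears twice. For an element $g$ of this space, let $g_e^\pm$ be the restriction to $D_e$ of its component on $\Omega_{v^\pm(e)}$. There are finitely many types, so Lemma~\ref{intervals} shows that $\widehat H-E$ has a bounded inverse and
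\begin{equation}\label{BShat}
\|\widehat W^{1/2}(\widehat H-E)^{-1}\widehat W^{1/2}\|\le\tfrac15 .
\end{equation}

Let $u\in\dom H$ and $f=(H-E)u$, and write $u_e=u|_{D_e}$. Define $\widehat u$ by
$$
\widehat u=u\ \text{ on the cells }Q_v,\qquad\widehat u_e^{\,+}=F_eu_e,\qquad\widehat u_e^{\,-}=(1-F_e)u_e .
$$
Then $u_e=\widehat u_e^{\,+}+\widehat u_e^{\,-}$, and hence $\|u\|\le\sqrt2\,\|\widehat u\|$. The component of $\widehat u$ on $\Omega_v$ differs from $\chi_vu$ by a finite sum of functions transferred from $\mathcal D_0$. By Lemma~\ref{local} it belongs to $\dom H_v$.

Lemma~\ref{local}(i) also shows that the rescaled restrictions of $u$ and $f$ to each valve satisfy \eqref{weak}. We apply \eqref{comm} in every valve. The constants there take finitely many values, so $\widehat u\in\dom\widehat H$ and
\begin{equation}\label{decoupled}
(\widehat H-E)\widehat u=q+\widehat f,\qquad\|\widehat f\|\le C_E\|f\| .
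\end{equation}
Here $q$ vanishes on the cells, and $q_e^\pm=\pm(T_e-T_e^*)u_e$. By property (3) in Proposition~\ref{splitting}, every $g$ satisfies
\begin{equation}\label{q}
|\langle q,g\rangle|\le2\sum_e\|W_e^{1/2}(\widehat u_e^{\,+}+\widehat u_e^{\,-})\|\,\|W_e^{1/2}(g_e^+-g_e^-)\|
\le4\|\widehat W^{1/2}\widehat u\|\,\|\widehat W^{1/2}g\| .
\end{equation}

Take the scalar product of \eqref{decoupled} with $g=(\widehat H-E)^{-1}\widehat W^{1/2}g_1$, where $\|g_1\|=1$. From \eqref{BShat} and \eqref{q} we get
$$
\|\widehat W^{1/2}\widehat u\|\le\tfrac45\|\widehat W^{1/2}\widehat u\|+C_E\|f\| .
$$
So $\|\widehat W^{1/2}\widehat u\|\le C_E\|f\|$, and \eqref{q} gives $\|q\|\le C_E\|f\|$. Now \eqref{decoupled} yields
$$
\|u\|\le\sqrt2\,\|\widehat u\|\le C_E\|(H-E)u\|\qquad\text{for all }u\in\dom H .
$$
Since $H$ is self-adjoint, $E\notin\sigma(H)$. This proves \eqref{inclusion}.

It remains to count the gaps. Put $C_0=10C_1$ and suppose that $C_0Pw^{1/4}\le1$. Then the set $[\Lambda,4\Lambda]\setminus\Sigma$ has measure at least $2\Lambda$. In the next two paragraphs the constants depend on the junction but not on $\Lambda$.

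The trial function $\theta_0(x)\exp(i\sqrt{\rho_eE}\,x_1)$, with a fixed nonzero $\theta_0\in C_0^\infty(D_e)$, shows that $\operatorname{dist}(E,\sigma(H))=\mathcal O(\sqrt E)$ as $E\to+\infty$. Hence every component of $[\Lambda,4\Lambda]\setminus\sigma(H)$ has length $\mathcal O(\sqrt\Lambda)$. The number of these components is therefore bounded below by a positive multiple of $\sqrt\Lambda$.

Finally, $\|W_v\|=\mathcal O(\Lambda)$. By Weyl's law for the operators $H_v$, only $\mathcal O(\Lambda)$ of the intervals that form $\Sigma$ meet $[\Lambda,4\Lambda]$. So some component of $[\Lambda,4\Lambda]\setminus\Sigma$ has length bounded below independently of $\Lambda$.

Together with \eqref{Sigma} and \eqref{inclusion}, this establishes our main result.

\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. For every junction with valves, for either boundary condition in \eqref{problem}, and for all $\Lambda\ge\Lambda_0$, where $\Lambda_0$ is defined in \eqref{Lambda0},
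\begin{equation}\label{mainest}
\mes\big(\sigma(H)\cap[\Lambda,4\Lambda]\big)\le C_0\,P\,w^{1/4}\,\Lambda .
\end{equation}
If $C_0Pw^{1/4}\le1$, then $\sigma(H)$ has infinitely many gaps. More precisely, there is $c_\Omega>0$ such that for all large $\Lambda$ the segment $[\Lambda,4\Lambda]$ meets at least $c_\Omega\sqrt\Lambda$ gaps, and one of them has length at least $c_\Omega$.
\end{theorem}

\section{Periodic junctions with smooth boundary}\label{Sect5}

We first insert a valve into a straight strip (see Fig.~\ref{fig}). Take the two half-strips $\{\pm x_1>3,\ -3<x_2<-2\}$. Join the left one to $A$ by a channel, and join the right one to the right component of $B$ by a second channel. Attach a small pocket below the left component of $B$. These three pieces are placed in the lower half-plane with disjoint closures, and each closure meets the axis $x_2=0$ exactly along the corresponding closed segment.

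The walls are chosen as follows. At the two vertices they continue the ellipse. At the four other endpoints of the windows they continue the base of $D$ and leave the axis with contact of infinite order. The resulting domain $\Xi$ has $C^\infty$ boundary and is diffeomorphic to a strip. It coincides with a straight strip of width $1$ for $|x_1|>3$, and it contains $D$ as a valve. The only purpose of the pocket is to remove the corner at the left vertex.

Now let $\Gamma$ be a connected, locally finite plane graph with straight edges. Assume that it is invariant under a lattice of translations of rank $1$ or $2$ and has $N$ edges modulo this lattice. For small $\varepsilon>0$ we build a periodic thin junction $\Omega_\varepsilon$ with $C^\infty$ boundary. Each edge is replaced by a strip of width $\varepsilon$. Each vertex is replaced by a node that is homothetic, with ratio $\varepsilon$, to a fixed bounded domain and joins the strips smoothly.

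For every edge we choose one of its endpoints, in a periodic way. In the corresponding outlet of the node we place a copy of $\varepsilon(\Xi\cap\{|x_1|<3\})$. As in \cite{Mel}, the density is $1$ in the strips and has the form $\varepsilon^{-\alpha}\varrho_0(x/\varepsilon)$ in the nodes, with the origin placed at the vertex. Here $\alpha\ge0$, and the profiles $\varrho_0$ are chosen periodically. We assume that they lie between two positive constants and are constant on the valves.

Removing the closed valves leaves one cell for each vertex, provided that each pocket is assigned to the cell on the $B$-side of its valve. The boundary of an extended cell is smooth, except for right angles at the vertices of those ellipses whose window $B$ is closed. So Definition~\ref{def} is satisfied, with one type for each orbit of vertices and with $P=2N$.

Choose $w$ so small that $2C_0Nw^{1/4}\le\min(\delta,1)$. Summing \eqref{mainest} over the segments $[4^{-j}\Lambda,4^{1-j}\Lambda]$, $j\ge1$, that lie above $\Lambda_0$, we obtain the following statement.

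\begin{corollary}\label{thin}
For every graph $\Gamma$ as above and every $\delta>0$, the shapes of the nodes can be chosen so that the following holds. For all small $\varepsilon$, all $\alpha\ge0$ and either boundary condition, the spectrum of problem \eqref{problem} in $\Omega_\varepsilon$ has infinitely many gaps, and
$$
\limsup_{\Lambda\to+\infty}\frac{\mes\big(\sigma(H)\cap[0,\Lambda]\big)}{\Lambda}\le\delta .
$$
\end{corollary}

Take $\rho\equiv1$, and let $\Gamma$ be the line with vertices at the integers or the square lattice. Apply Corollary~\ref{thin} to both boundary conditions with $\min(\delta,\frac12)/2$ in place of $\delta$. The union of the two spectra is then closed, unbounded and of upper density at most $\min(\delta,\frac12)$. This gives the examples announced in the introduction.

\begin{corollary}\label{BSfails}
For every $\delta>0$ there exist
\begin{enumerate}
\item a periodic plane waveguide with $C^\infty$ boundary that is diffeomorphic to a strip, and
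\item a closed $C^\infty$ Jordan region $\mathcal K$ with pairwise disjoint integer translates, defining the connected domain $\mathbb R^2\setminus\bigcup_{n\in\mathbb Z^2}(\mathcal K+n)$,
\end{enumerate}
such that in each of the two domains the Dirichlet and the Neumann Laplacians have infinitely many common spectral gaps. The union of their spectra has upper density at most $\delta$ in $[0,+\infty)$.
\end{corollary}

\begin{remark}\label{answers}
Let $\rho\equiv1$ and impose the Neumann condition. As $\varepsilon\to0$, the operator in $\Omega_\varepsilon$ converges to the Kirchhoff Laplacian on $\Gamma$, whatever the shapes of the nodes are \cite{Post}. For the line and for the square lattice the limit operator has the spectrum $[0,+\infty)$. Yet for every fixed small $\varepsilon$ the spectrum of the junction in Corollary~\ref{thin} has upper density at most $\delta$.

So a node that leaves no trace in the limit problem can control the entire high-frequency range, and the number of gaps need not be finite. The estimate \eqref{mainest} applies from $\Lambda_0=\mathcal O(w^{-2}\varepsilon^{\alpha-2})$ onwards. A concentrated mass lowers this threshold but does not change the bound. Since $\Sigma$ depends only on the types of the extended cells, the same gaps persist for every arrangement of these cells, periodic or not.
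\end{remark}

\begin{remark}
The proof uses both the presence of a boundary and the dimension two. It does not decide whether the number of gaps is finite for smooth periodic domains in $\mathbb R^3$, or for smooth periodic coefficients in the whole plane. We also do not know whether the spectrum of a smooth periodic plane domain can have density zero.
\end{remark}

\end{document}
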